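\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\clco}{\overline{\textnormal{conv}}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb N}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Diameter two properties in dual Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diameter two property, $\Delta$-point, denting point, octahedral norm, spaces containing $\ell_1$}
\subjclass[2020]{46B03, 46B04, 46B20, 46B22}

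\begin{document}

\begin{abstract}
We prove that a separable Banach space contains no copy of $\ell_1$ if and only if every nonempty weak$^*$ compact convex subset of its dual has a denting point. Consequently, a separable space contains $\ell_1$ as soon as its dual has one of the diameter two properties, diametral or not. In the opposite direction, we show that every Banach space containing $\ell_1$ can be renormed so that all of its duals of odd order have both the strong diameter two property and the convex diametral local diameter two property. The new bidual norm is then octahedral. This answers a question of G.~Godefroy from 1989, previously settled for separable spaces.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ has the \emph{Daugavet property} when $\|I+T\|=1+\|T\|$ for all rank-one operators $T$ on $X$. By \cite{KSSW}, this happens exactly when every slice of the unit ball contains points at distance almost two from any prescribed point of the unit sphere. Several weaker properties have grown out of this description. One says that $X$ has the \emph{local diameter two property} (LD2P), the \emph{diameter two property} (D2P), or the \emph{strong diameter two property} (SD2P) if, respectively, all slices, all nonempty relatively weakly open subsets, or all convex combinations of slices of $B_X$ have diameter two.

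The diametral properties keep one end of the diameter fixed. Following \cite{AHLP}, an element $x\in S_X$ is a \emph{$\Delta$-point} if $\sup_{y\in S}\|x-y\|=2$ for every slice $S$ of $B_X$ containing $x$. The space has the \emph{diametral local diameter two property} (DLD2P) if all points of $S_X$ are $\Delta$-points, and the \emph{diametral diameter two property} (DD2P) if this remains true with relatively weakly open sets in place of slices (see \cite{IK} and \cite{BLR18}). It has the \emph{convex DLD2P} if the $\Delta$-points generate $B_X$ as a closed convex set. One has
\[
\text{Daugavet}\ \Rightarrow\ \text{DD2P}\ \Rightarrow\ \text{DLD2P}\ \Rightarrow\ \text{convex DLD2P}\ \Rightarrow\ \text{LD2P}
\]
and
\[
\text{Daugavet}\ \Rightarrow\ \text{SD2P}\ \Rightarrow\ \text{D2P}\ \Rightarrow\ \text{LD2P}.
\]
J.~Langemets and K.~Pirk \cite{LP} (see also the erratum \cite{L}) studied how the diametral properties behave with respect to ideals, K\"othe--Bochner spaces, and projective tensor products. For later developments we refer to \cite{MPR} and \cite{GMR}.

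The purpose of this paper is to find out which Banach spaces have a dual with one of these properties, possibly after renorming. The answer involves only $\ell_1$.

\begin{thm}\label{thm: main}
For a separable Banach space $X$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $X$ contains an isomorphic copy of $\ell_1$;
\item[$(ii)$] $X$ has an equivalent norm for which all duals of odd order have both the SD2P and the convex DLD2P;
\item[$(iii)$] $X$ has an equivalent norm for which $X^*$ has the LD2P;
\item[$(iv)$] some nonempty weak$^*$ compact convex subset of $X^*$ has no denting point.
\end{itemize}
The equivalence of $(i)$ and $(ii)$ holds for every Banach space.
\end{thm}

Much is known about weak$^*$ compact convex subsets of $X^*$ when $X$ does not contain $\ell_1$. R.~Haydon \cite{Haydon} proved that such a set is the norm closed convex hull of its extreme points. By a theorem of J.~Bourgain (see \cite{GGMS}), $X^*$ is strongly regular, so such a set has convex combinations of slices of arbitrarily small diameter. This excludes the SD2P for $X^*$, but it does not produce a single small slice (see \cite{LR} for recent work on large weakly open sets in strongly regular spaces). Denting points certainly exist if $X$ is Asplund, since $X^*$ then has the Radon--Nikod\'ym property. Beyond this case, the closest result we know of is due to W.~Schachermayer \cite{Sch}, who found strongly exposed points in every equivalent dual ball of the dual of the James tree space. In Section~\ref{sec: denting}, we show that for every separable $X$ without $\ell_1$, most extreme points of a weak$^*$ compact convex subset of $X^*$, in the sense of Baire category, are denting (see Theorem~\ref{thm: denting}). In particular, the dual of a separable space contains $L_1[0,1]$ whenever it has any of the properties displayed above (see Corollary~\ref{cor: L1}).

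In the other direction, G.~Godefroy \cite{God} proved that a Banach space contains $\ell_1$ if and only if it has an equivalent octahedral norm. He asked whether the norm can be chosen so that the bidual is octahedral as well, which amounts to the SD2P of the dual. J.~Langemets and G.~L\'opez-P\'erez \cite{LL} gave a positive answer for separable spaces. In Section~\ref{sec: renorming}, we answer the question for all Banach spaces (see Theorem~\ref{thm: renorming} and Corollary~\ref{cor: Godefroy}). Our norm works in all duals of odd order at once, and it makes the $\Delta$-points weakly dense in each of their unit balls.

\section{Notation and preliminary results}\label{sec: preliminary}

We work with real Banach spaces. We write $B_X$, $S_X$, and $X^*$ for the closed unit ball, the unit sphere, and the dual of $X$, and $B(x,\varepsilon)$ for the closed ball with centre $x$ and radius $\varepsilon$. The \emph{duals of odd order} of $X$ are $X^*,X^{***},\dots$, and those of \emph{even order} are $X^{**},X^{****},\dots$. The annihilator of a subspace $Y\subset X$ is denoted by $Y^\perp$.

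Let $K$ be a bounded subset of a Banach space. A \emph{slice} of $K$ is a nonempty intersection of $K$ with an open half-space. A point $z\in K$ is a \emph{point of continuity} of $K$ if the identity of $K$ is weak-to-norm continuous at $z$. It is a \emph{denting point} of $K$ if
\[
z\notin\clco\big(K\setminus B(z,\varepsilon)\big)\qquad\text{for all }\varepsilon>0,
\]
that is, if $z$ lies in slices of $K$ of arbitrarily small diameter. Here $\clco$ is the norm closed convex hull. We stress that for $K\subset X^*$ these notions refer to all functionals in $X^{**}$.

Now let $K\subset X^*$ be weak$^*$ compact. Unless we say otherwise, $K$ carries the weak$^*$ topology, and we regard the elements of $X$ as continuous functions on $K$. Let $P(K)$ be the compact convex set of Radon probability measures on $K$. It is metrizable if $K$ is. The \emph{barycentre} $b(\mu)\in X^*$ of $\mu\in P(K)$ is given by
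\[
\langle b(\mu),x\rangle=\int_K x\,d\mu\qquad\text{for all }x\in X.
\]
The map $b$ is affine and weak$^*$ continuous. We will use the following classical facts.

\begin{lem}[see {\cite[Chapter~1]{Phelps}}]\label{lem: Choquet}
Let $K\subset X^*$ be nonempty, weak$^*$ compact, convex, and metrizable, and let $S$ be the weak$^*$ closure of $\ext K$.
\begin{itemize}
\item[$(a)$] The set $\ext K$ is a $G_\delta$.
\item[$(b)$] Every point of $K$ is the barycentre of a measure in $P(S)$.
\item[$(c)$] If $f\in\ext K$, then the Dirac measure at $f$ is the only element of $P(K)$ with barycentre $f$. Hence, by compactness, if $\lambda_k\in P(K)$ and $b(\lambda_k)\to f$ weak$^*$, then $\lambda_k(U)\to1$ for every open neighbourhood $U$ of $f$ in $K$.
\end{itemize}
\end{lem}

Recall also that the points of continuity of a real-valued lower semicontinuous function on a compact metric space form a comeagre set. Copies of $\ell_1$ will be detected in the usual way.

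\begin{lem}\label{lem: Rosenthal}
Let $K\subset X^*$ be weak$^*$ compact, $\mu\in P(K)$, and $(x_n)\subset B_X$. If
\[
\inf_{n\neq m}\int_K|x_n-x_m|\,d\mu>0,
\]
then $X$ contains $\ell_1$.
\end{lem}

\begin{proof}
By the dominated convergence theorem, $(x_n)$ has no weakly Cauchy subsequence. By Rosenthal's theorem \cite{Ros}, it has a subsequence equivalent to the unit vector basis of $\ell_1$.
\end{proof}

Finally, a Banach space $Z$ is \emph{octahedral} if for every finite-dimensional subspace $E\subset Z$ and every $\varepsilon>0$ there is $y\in S_Z$ with $\|z+y\|\geq(1-\varepsilon)(\|z\|+1)$ for all $z\in E$.

\begin{thm}[see \cite{BLR14} and \cite{God}]\label{thm: duality}
Let $Z$ be a Banach space.
\begin{itemize}
\item[$(a)$] $Z$ has the SD2P if and only if $Z^*$ is octahedral.
\item[$(b)$] If $Z^*$ has the SD2P, then $Z$ is octahedral and contains $\ell_1$.
\end{itemize}
\end{thm}

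\section{Denting points}\label{sec: denting}

This section is devoted to the following theorem. Its metrizability assumption is automatic when $X$ is separable.

\begin{thm}\label{thm: denting}
Let $X$ be a Banach space which does not contain $\ell_1$, and let $K\subset X^*$ be nonempty, weak$^*$ compact, and weak$^*$ metrizable.
\begin{itemize}
\item[$(a)$] The points of continuity of $K$ form a weak$^*$ comeagre subset of $K$.
\item[$(b)$] If $K$ is convex, then its denting points form a weak$^*$ comeagre subset of $\ext K$. In particular, $K$ is the weak$^*$ closed convex hull of its denting points.
\end{itemize}
\end{thm}

The idea is as follows. At a typical point $f$, any approximate representation of $f$ by measures can be perturbed into a representation of any point weak$^*$ close to $f$. If $f$ is nearly an average of such points lying far from $f$ in norm, then averaging the perturbed measures gives a new representation of $f$, and the step can be repeated. In the limit we obtain a measure as in Lemma~\ref{lem: Rosenthal}.

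\begin{defn}\label{def: stable}
Let $K\subset X^*$ be weak$^*$ compact. We call $f\in K$ \emph{stable} if the following holds. Let $p_1,\dots,p_n$ be positive rationals with sum one, let $W_i$ be a neighbourhood of $\mu_i$ in $P(K)$ for $i\in\{1,\dots,n\}$, and suppose that
\[
\Big\|f-\sum_{i=1}^np_ib(\mu_i)\Big\|<r.
\]
Then $f$ has a neighbourhood $U$ in $K$ such that for every $g\in U$ there are $\nu_i\in W_i$ with
\[
\Big\|g-\sum_{i=1}^np_ib(\nu_i)\Big\|<r.
\]
\end{defn}

Stable points exist without any assumption on $X$.

\begin{lem}\label{lem: stable}
Let $K\subset X^*$ be nonempty, weak$^*$ compact, and metrizable.
\begin{itemize}
\item[$(a)$] The stable points form a comeagre subset of $K$.
\item[$(b)$] If $K$ is convex, then the stable extreme points form a comeagre subset of $\ext K$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a countable family $\mathcal V$ of nonempty closed convex subsets of $P(K)$ which contains a neighbourhood base at every point. Let $\mathcal D$ be the countable family of all sets
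\[
D=\sum_{i=1}^np_ib(V_i),
\]
where $V_i\in\mathcal V$ and the $p_i$ are positive rationals with sum one. For $D\in\mathcal D$ and $g\in K$, let $d_D(g)$ be the norm distance from $g$ to $D$. The set $D$ is convex and weak$^*$ compact, and so is $D+rB_{X^*}$ for every $r\geq 0$. Therefore $d_D$ is a bounded, weak$^*$ lower semicontinuous function, and it is convex if $K$ is convex.

Suppose that every $d_D$ is upper semicontinuous at $f\in K$. Then $f$ is stable. Indeed, given $p_i$, $\mu_i$, $W_i$, and $r$ as in Definition~\ref{def: stable}, choose $V_i\in\mathcal V$ with $\mu_i\in V_i\subset W_i$ and form the corresponding set $D$. Since $d_D(f)<r$, we have $d_D<r$ on a neighbourhood of $f$, as required.

$(a)$ The points at which all of the countably many functions $d_D$ are continuous form a comeagre subset of $K$.

$(b)$ Let $S$ be the closure of $\ext K$. As $\ext K$ is a dense $G_\delta$ in $S$, the extreme points at which all restrictions $d_D|_S$ are continuous form a comeagre subset of $\ext K$. Let $f$ be such a point and let $g_k\to f$ in $K$. By Lemma~\ref{lem: Choquet}, there are $\lambda_k\in P(S)$ with $b(\lambda_k)=g_k$, and $\lambda_k(U)\to1$ for every open neighbourhood $U$ of $f$. Jensen's inequality gives
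\[
d_D(g_k)\leq\int_Sd_D\,d\lambda_k.
\]
The right-hand side tends to $d_D(f)$, because $d_D|_S$ is bounded and continuous at $f$. Thus every $d_D$ is upper semicontinuous at $f$ as a function on $K$, and $f$ is stable.
\end{proof}

The next proposition is the main step. The way its proof produces $\ell_1$ is in the spirit of the Rademacher trees of L.~H.~Riddle and J.~J.~Uhl \cite{RU}.

\begin{prop}\label{prop: l1}
Let $K\subset B_{X^*}$ be weak$^*$ compact, let $f\in K$ be stable, and let $\delta>0$. If
\begin{equation}\label{eq: far}
f\in\clco\big(U\setminus B(f,3\delta)\big)\qquad\text{for every neighbourhood $U$ of $f$ in $K$},
\end{equation}
then $X$ contains $\ell_1$.
\end{prop}

\begin{proof}
We will construct a rooted tree with finite levels $T_0,T_1,\dots$, ordered by $\preceq$. To every node $t$ we attach a positive rational $p_t$, a measure $\mu_t\in P(K)$, and a vector $x_t\in B_X$. Some of the nodes will be declared \emph{good}. We require that
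\begin{itemize}
\item[(1)] the root has weight one, and $p_t$ is the sum of $p_s$ over the immediate successors $s$ of $t$;
\item[(2)] $\big\|f-\sum_{t\in T_n}p_tb(\mu_t)\big\|<\delta$ for every $n\geq0$;
\item[(3)] the good nodes of $T_n$ have total weight at least $\delta/4$ for every $n\geq1$;
\item[(4)] $\int_K|x_v-x_u|\,d\mu_t>\delta/8$ whenever $u\prec v\preceq t$ and $v$ is good.
\end{itemize}
The root is not good, its measure is the Dirac measure at $f$, and its vector is zero.

Assume that $T_0,\dots,T_n$ have been constructed. For $t\in T_n$, let $W_t$ be the set of all $\nu\in P(K)$ such that
\begin{align}
\int_K|x_v-x_u|\,d\nu&>\frac\delta8&&\text{whenever $u\prec v\preceq t$ and $v$ is good},\label{eq: old}\\
|\langle b(\nu)-b(\mu_t),x_u\rangle|&<\frac\delta4&&\text{whenever $u\preceq t$}.\label{eq: close}
\end{align}
By (4), $W_t$ is an open neighbourhood of $\mu_t$. Using (2), pick $r$ with
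\[
\Big\|f-\sum_{t\in T_n}p_tb(\mu_t)\Big\|<r<\delta,
\]
and let $U$ be the neighbourhood of $f$ which stability provides for these data. By \eqref{eq: far}, there are $g_1,\dots,g_k\in U$ and positive rationals $c_1,\dots,c_k$ with sum one such that
\[
\|g_i-f\|>3\delta\quad\text{for all $i$}\qquad\text{and}\qquad\Big\|f-\sum_{i=1}^kc_ig_i\Big\|<\delta-r.
\]
For every $i\in\{1,\dots,k\}$, choose $y_i\in B_X$ and measures $\nu_{t,i}\in W_t$, $t\in T_n$, with
\[
\langle g_i-f,y_i\rangle>3\delta\qquad\text{and}\qquad\Big\|g_i-\sum_{t\in T_n}p_tb(\nu_{t,i})\Big\|<r.
\]
The immediate successors of $t\in T_n$ will be the pairs $s=(t,i)$, $i\in\{1,\dots,k\}$. We put
\[
p_s=p_tc_i,\qquad\mu_s=\frac{\mu_t+\nu_{t,i}}2,\qquad x_s=y_i,\qquad a_s=\langle b(\nu_{t,i})-b(\mu_t),y_i\rangle,
\]
and we declare $s$ good if $a_s\geq\delta/2$.

Condition (1) is clear. Condition (2) holds because $\sum_{s\in T_{n+1}}p_sb(\mu_s)$ is the midpoint of
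\[
\sum_{t\in T_n}p_tb(\mu_t)\qquad\text{and}\qquad\sum_{i=1}^kc_i\sum_{t\in T_n}p_tb(\nu_{t,i}),
\]
and both of these points are at distance less than $\delta$ from $f$.

To check (3), observe that for every $i$
\[
\sum_{t\in T_n}p_ta_{(t,i)}\geq\langle g_i-f,y_i\rangle-2r>\delta.
\]
Let $q$ be the total weight of the good nodes in $T_{n+1}$. Since $a_s\leq2$ for all $s$, we get
\[
\delta<\sum_{s\in T_{n+1}}p_sa_s\leq2q+\frac\delta2,
\]
whence $q>\delta/4$.

It remains to check (4) at a node $s=(t,i)$. For $v\preceq t$, the inequality holds for $\mu_t$ by the inductive assumption and for $\nu_{t,i}$ by \eqref{eq: old}, so it holds for $\mu_s$. If $v=s$ is good and $u\preceq t$, then \eqref{eq: close} yields
\[
\int_K|x_s-x_u|\,d\mu_s\geq\frac12\langle b(\nu_{t,i})-b(\mu_t),x_s-x_u\rangle>\frac12\Big(\frac\delta2-\frac\delta4\Big)=\frac\delta8.
\]
This completes the construction.

By (1), the weights define a probability measure on the set of infinite branches of the tree. By (3) and Fatou's lemma, the branches with infinitely many good nodes have probability at least $\delta/4$. Fix one such branch $(t_n)$, and let $\mu$ be a cluster point of $(\mu_{t_n})$ in $P(K)$. By (4),
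\[
\int_K|x_v-x_u|\,d\mu\geq\frac\delta8
\]
for any two distinct good nodes $u$ and $v$ of the branch. Hence $X$ contains $\ell_1$ by Lemma~\ref{lem: Rosenthal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: denting}]
We may assume that $K\subset B_{X^*}$.

$(a)$ If $f\in K$ is not a point of continuity, then $f$ lies in the weak closure of $K\setminus B(f,3\delta)$ for some $\delta>0$. It then lies in the weak closure of $U\setminus B(f,3\delta)$ for every weak$^*$ neighbourhood $U$ of $f$ in $K$. By Mazur's theorem, \eqref{eq: far} holds, so $f$ is not stable by Proposition~\ref{prop: l1}. The claim follows from Lemma~\ref{lem: stable}, $(a)$.

$(b)$ Let $f\in\ext K$ fail to be a denting point. Then there are $\delta>0$ and finitely supported probability measures $\lambda_k$ on $K\setminus B(f,3\delta)$ such that $\|b(\lambda_k)-f\|\to0$. Let $U$ be an open neighbourhood of $f$ in $K$. By Lemma~\ref{lem: Choquet}, $(c)$, we have $\lambda_k(U)\to1$. Therefore the barycentres of the normalized restrictions of $\lambda_k$ to $U$ also converge to $f$ in norm. Thus \eqref{eq: far} holds, and $f$ is not stable by Proposition~\ref{prop: l1}.

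By Lemma~\ref{lem: stable}, $(b)$, the denting points are comeagre in the Baire space $\ext K$. In particular, they are dense in $\ext K$, and the last assertion follows from the Krein--Milman theorem.
\end{proof}

\begin{rem}
Denting points cannot be replaced by weak$^*$ denting points in Theorem~\ref{thm: denting}. For separable $X$, that stronger conclusion forces $X^*$ to be separable, whereas the James tree space is separable, does not contain $\ell_1$, and has a nonseparable dual. This dual fails the Radon--Nikod\'ym property, so weak$^*$ compactness cannot be weakened to being closed and bounded either.
\end{rem}

\section{Dual renormings}\label{sec: renorming}

Recall from \cite{MPR} that $z\in S_Z$ is a \emph{ccs Daugavet point} of a Banach space $Z$ if $\sup_{y\in D}\|z-y\|=2$ for every convex combination $D$ of slices of $B_Z$. Every such point is a $\Delta$-point. Our goal in this section is the following result.

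\begin{thm}\label{thm: renorming}
Let $X$ be a Banach space which contains $\ell_1$. Then $X$ has an equivalent norm such that, for every dual $Z$ of $X$ of odd order,
\begin{itemize}
\item[$(a)$] $Z$ has the SD2P;
\item[$(b)$] every point of $B_Z$ is the weak limit of a sequence of ccs Daugavet points. In particular, $Z$ has the convex DLD2P.
\end{itemize}
\end{thm}

The diameter two properties do not pass to biduals in general, so we first isolate a stronger condition which does. Given $C>0$, we say that $(z_k)$ is a \emph{$C$-sequence at $z$} if
\[
\Big\|\sum_k\alpha_k(z_k-z)\Big\|\leq C\Big(\sum_k\alpha_k^2\Big)^{1/2}
\]
for all finitely supported scalar sequences $(\alpha_k)$. In this case $\sum_k|z^*(z_k-z)|^2<\infty$ for every functional $z^*$, so $z_k\to z$ weakly.

\begin{defn}
Let $Z$ be a Banach space, $C>0$, and $(e_{nm})_{n,m\in\N}\subset B_{Z^*}$. A point $z\in B_Z$ is \emph{movable}, with respect to $C$ and $(e_{nm})$, if for each $\theta\in\{-1,1\}$
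\begin{itemize}
\item[(M1)] there is a $C$-sequence $(z_n)\subset B_Z$ at $z$ with $e_{nm}(z_n)=\theta$ for all $n,m\in\N$;
\item[(M2)] for every $n\in\N$ there is a $C$-sequence $(y_m)\subset B_Z$ at $z$ with $e_{nm}(y_m)=\theta$ for all $m\in\N$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem: movable}
Let $Z$, $C$, and $(e_{nm})$ be as above.
\begin{itemize}
\item[$(a)$] If $Z=E^*$ and all $e_{nm}$ belong to $E$, then the set of movable points is symmetric, convex, and weak$^*$ compact.
\item[$(b)$] If all points of $B_Z$ are movable, then so are all points of $B_{Z^{**}}$.
\item[$(c)$] If all points of $B_Z$ are movable, then $Z$ satisfies $(a)$ and $(b)$ of Theorem~\ref{thm: renorming}.
\end{itemize}
\end{lem}

\begin{proof}
$(a)$ Symmetry is clear. Fix $\theta$. The sequences $(z,z_1,z_2,\dots)$ in $B_Z$ which satisfy the requirements of (M1) form a convex set. This set is compact in the product of the weak$^*$ topologies, because the norm is weak$^*$ lower semicontinuous and the $e_{nm}$ are weak$^*$ continuous. Its projection to the first coordinate is therefore convex and weak$^*$ compact. The same argument applies to (M2) for fixed $\theta$ and $n$. The set of movable points is the intersection of all these projections.

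$(b)$ The points of $B_Z$ are movable in $Z^{**}$. Now apply $(a)$ with $E=Z^*$, and Goldstine's theorem.

$(c)$ Let $D=\sum_{i=1}^k\lambda_iS_i$ be a convex combination of slices of $B_Z$, and fix $n$ and $\theta$. Apply (M2) to one point from each $S_i$. As the resulting sequences converge weakly, for all sufficiently large $m$ every $S_i$ contains a point where $e_{nm}$ equals $\theta$. Hence
\begin{equation}\label{eq: ccs}
\{-1,1\}\subset e_{nm}(D)\qquad\text{for all sufficiently large }m.
\end{equation}
This shows that $Z$ has the SD2P. Next, let $z\in B_Z$ and take $(z_n)$ from (M1) with $\theta=1$. Then $z_n\to z$ weakly, and $e_{nm}(z_n)=1$ for all $m$. By \eqref{eq: ccs}, every $D$ as above contains a point at distance two from $z_n$, so $z_n$ is a ccs Daugavet point. The convex DLD2P follows from Mazur's theorem.
\end{proof}

Like the octahedral norm in \cite{God}, our norm is built around a fixed copy $Y$ of $\ell_1$. We lift the elements of $B_{Y^*}$ to $X^*$ by means of probability measures, chosen so that changing the functional at one place only multiplies the measure by a bounded density. Independence of these densities then gives $C$-sequences.

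\begin{proof}[Proof of Theorem~\ref{thm: renorming}]
An equivalent norm on a subspace extends to an equivalent norm on the whole space. We may therefore assume that $X$ has a subspace $Y$ isometric to $\ell_1(\N\times\N)$, with unit vector basis $(e_{nm})$.

We begin with the measures. For $|a|\leq1/2$, let $\beta_a$ be the probability measure on $\{-1,1\}$ with mean $a$. Note that
\begin{equation}\label{eq: beta}
\beta_{a'}\leq3\beta_a\qquad\text{whenever }|a|,|a'|\leq1/2.
\end{equation}
For $d\in[-1,1]$ and $c=(c_m)\in[-1,1]^\N$, define a probability measure on $R=\{-1,1\}\times\{-1,1\}^\N$ by
\begin{equation}\label{eq: row}
\rho_{d,c}=\beta_{d/8}\otimes\frac12\Big(\bigotimes_{m\in\N}\beta_0+\bigotimes_{m\in\N}\beta_{(c_m-d)/4}\Big).
\end{equation}
Let $\Omega=R^\N$, and denote the coordinate functions of its $n$-th factor by $s_n,r_{n1},r_{n2},\dots$. Let $\mathcal P$ be the set of all product measures
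\begin{equation}\label{eq: sigma}
\sigma=\bigotimes_{n\in\N}\rho_{d_n,c_n},\qquad d_n\in[-1,1],\quad c_n=(c_{nm})_m\in[-1,1]^\N.
\end{equation}
Define $T\colon Y\to C(\Omega)$ by $Te_{nm}=8(s_n+r_{nm})$. Then $\|T\|\leq16$, and for $\sigma$ as in \eqref{eq: sigma},
\begin{equation}\label{eq: mean}
\int_\Omega Te_{nm}\,d\sigma=8\Big(\frac{d_n}8+\frac12\cdot\frac{c_{nm}-d_n}4\Big)=c_{nm}.
\end{equation}

Let $L$ be the \v{C}ech--Stone compactification of the discrete set $\Omega$, and let $\pi\colon L\to\Omega$ be the continuous extension of the identity. Since $C(L)=\ell_\infty(\Omega)$, the Hahn--Banach theorem gives an operator $Q\colon X\to C(L)$ with
\[
\|Q\|\leq16\qquad\text{and}\qquad Qy=(Ty)\circ\pi\quad\text{for all }y\in Y.
\]
Let $\mathcal M$ be the set of Radon probability measures on $L$ whose image under $\pi$ belongs to $\mathcal P$. As $\pi$ is onto, every element of $\mathcal P$ is such an image. By \eqref{eq: mean}, the restrictions to $Y$ of the functionals $Q^*\mu$, $\mu\in\mathcal M$, are exactly the elements of $B_{Y^*}$. We put
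\[
\tn{x}=\sup_{\mu\in\mathcal M}\Big|\int_LQx\,d\mu\Big|+\dist(x,Y)\qquad\text{for all }x\in X.
\]
Then $\tn{e_{nm}}=1$ and $\tn{x}\leq17\|x\|$. Every $f\in B_{X^*}$ can be written as $f=Q^*\mu+h$ with $\mu\in\mathcal M$ and $h\in17B_{Y^\perp}$, so also $\|x\|\leq17\tn{x}$. Thus $\tn{\cdot}$ is an equivalent norm. Its dual unit ball is the weak$^*$ closed convex hull of the symmetric set
\[
\{\pm(Q^*\mu+h)\colon\mu\in\mathcal M,\ h\in B_{Y^\perp}\},
\]
where $B_{Y^\perp}$ refers to the original norm. By Lemma~\ref{lem: movable}, it suffices to prove that every $z=Q^*\mu+h$ as above is movable in $(X,\tn{\cdot})^*$ with respect to $(e_{nm})$ and $C=17\cdot16\cdot5$.

Fix such a $z$ and $\theta\in\{-1,1\}$. Let $\sigma$ be the image of $\mu$, written as in \eqref{eq: sigma}. Suppose that $(\sigma_k)\subset\mathcal P$ is a $5$-sequence at $\sigma$ for the total variation norm, and that $\sigma_k=g_k\sigma$ for some bounded Borel functions $g_k\geq0$. Then the measures $\mu_k=(g_k\circ\pi)\mu$ have images $\sigma_k$, so they belong to $\mathcal M$. Moreover,
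\[
\Big\|\sum_k\alpha_k(\mu_k-\mu)\Big\|=\int_\Omega\Big|\sum_k\alpha_k(g_k-1)\Big|\,d\sigma=\Big\|\sum_k\alpha_k(\sigma_k-\sigma)\Big\|.
\]
Hence $(Q^*\mu_k+h)$ is a $C$-sequence at $z$ in the new dual unit ball, and its $k$-th term takes the value $\int_\Omega Te_{nm}\,d\sigma_k$ at $e_{nm}$. It remains to find suitable measures $\sigma_k$.

For (M1), let $\sigma_n\in\mathcal P$ be obtained from $\sigma$ by replacing $d_n$ and all of the numbers $c_{n1},c_{n2},\dots$ with $\theta$. By \eqref{eq: mean}, $\int_\Omega Te_{nm}\,d\sigma_n=\theta$ for every $m$. The $n$-th factor of $\sigma_n$ is $\beta_{\theta/8}\otimes\bigotimes_m\beta_0$, which is at most $6\rho_{d_n,c_n}$ by \eqref{eq: beta} and \eqref{eq: row}. Therefore $\sigma_n=g_n\sigma$, where $0\leq g_n\leq6$ and $g_n$ depends only on the $n$-th factor of $\Omega$. With respect to $\sigma$, the functions $g_n-1$ are independent and have mean zero. Thus
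\[
\Big\|\sum_n\alpha_n(\sigma_n-\sigma)\Big\|\leq\Big\|\sum_n\alpha_n(g_n-1)\Big\|_{L_2(\sigma)}\leq5\Big(\sum_n\alpha_n^2\Big)^{1/2}.
\]

For (M2), fix $n$ and let $\tau_m\in\mathcal P$ be obtained from $\sigma$ by replacing the single number $c_{nm}$ with $\theta$. Again $\int_\Omega Te_{nm}\,d\tau_m=\theta$. Splitting the $n$-th factor of $\sigma$ according to the two summands in \eqref{eq: row}, we write $\sigma=(\sigma'+\sigma'')/2$ with probability measures $\sigma'$ and $\sigma''$. Then
\[
\tau_m=\frac{\sigma'+u_m\sigma''}2,
\]
where $u_m$ is the density of $\beta_{(\theta-d_n)/4}$ with respect to $\beta_{(c_{nm}-d_n)/4}$, evaluated at $r_{nm}$. By \eqref{eq: beta}, $0\leq u_m\leq3$. Hence $\tau_m\leq3\sigma$, and $\tau_m$ has a bounded density with respect to $\sigma$. With respect to $\sigma''$, the functions $u_m-1$ are independent and have mean zero, so
\[
\Big\|\sum_m\alpha_m(\tau_m-\sigma)\Big\|\leq\frac12\Big\|\sum_m\alpha_m(u_m-1)\Big\|_{L_2(\sigma'')}\leq\Big(\sum_m\alpha_m^2\Big)^{1/2}.
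\]
We conclude that $z$ is movable.
\end{proof}

Together with Theorem~\ref{thm: duality}, this answers Godefroy's question.

\begin{cor}\label{cor: Godefroy}
Every Banach space $X$ containing $\ell_1$ has an equivalent norm for which $X$, $X^{**}$, and all further duals of even order are octahedral.
\end{cor}

\begin{rem}
The convex DLD2P cannot be improved to the DLD2P in Theorem~\ref{thm: renorming}. By \cite{IK}, a space has the DLD2P exactly when $\|I-P\|\geq2$ for all rank-one projections $P$ on it. Taking adjoints, we see that the DLD2P passes from $X^*$ to $X$. However, no renorming of $\ell_1$ has the DLD2P, since $\ell_1$ has the Radon--Nikod\'ym property.
\end{rem}

\section{Duals of separable spaces}\label{sec: consequences}

We can now combine the two preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
$(i)\Rightarrow(ii)$ is Theorem~\ref{thm: renorming}, and $(ii)\Rightarrow(i)$ follows from Theorem~\ref{thm: duality}, $(b)$. Neither implication uses separability.

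$(ii)\Rightarrow(iii)$ is immediate.

$(iii)\Rightarrow(iv)$ A unit ball whose slices all have diameter two has no denting point.

$(iv)\Rightarrow(i)$ follows from Theorem~\ref{thm: denting}, $(b)$.
\end{proof}

By a theorem of A.~Pe{\l}czy\'nski and J.~Hagler (see \cite{Hagler}), $X$ contains $\ell_1$ if and only if $X^*$ contains $L_1[0,1]$. Thus the weakest of the diameter two properties already has strong isomorphic consequences in dual spaces.

\begin{cor}\label{cor: L1}
Let $X$ be a separable Banach space whose dual has the LD2P. This is the case if $X^*$ has the D2P, the DD2P, the DLD2P, or the convex DLD2P. Then $X$ contains $\ell_1$, and $X^*$ contains $L_1[0,1]$ and is not strongly regular.
\end{cor}

\begin{proof}
By Theorem~\ref{thm: main}, $X$ contains $\ell_1$ and $X^*$ has an equivalent norm with the SD2P. The latter is incompatible with strong regularity.
\end{proof}

\begin{rem}
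Metrizability of $K$ enters the proof of Theorem~\ref{thm: denting} through Lemma~\ref{lem: stable}. We do not know whether the implication $(iv)\Rightarrow(i)$, or even $(iii)\Rightarrow(i)$, of Theorem~\ref{thm: main} holds for all nonseparable spaces. Nor do we know whether the convex sets in Theorem~\ref{thm: denting} always have strongly exposed points.
\end{rem}

\end{document}
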